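\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\def\one{\mathbf 1}
\def\C{\mathbb C}
\def\B{\mathbf B}
\def\n{\mathfrak n}
\def\b{\mathfrak b}
\def\O{\mathfrak O}
\def\hO{\widehat{\mathfrak O}}
\def\H{\mathcal H}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\R{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Inverse moment problem for arbitrary co-adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the inverse moment problem for Hessenberg and symmetric matrices
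on an explicit dense open part of every co-adjoint orbit of the triangular
group. A matrix is restored by determinantal formulas from its Weyl function
and a flag of polynomials, which can be prescribed independently. We list all
indecomposable orbits on which the Weyl function alone is sufficient.
The solution extends to non-Coxeter double Bruhat cells.
\end{abstract}

\section{Introduction}

Phase spaces of finite lattices of Toda type are co-adjoint orbits of the group
of $n\times n$ triangular matrices, realized as sets of Hessenberg or
symmetric matrices. The {\it Moser map} assigns to such a matrix its Weyl
function
\begin{equation}
m(\lambda,X)=e_1^T(\lambda\one-X)^{-1}e_1=\sum_{k\ge0}\frac{s_k}{\lambda^{k+1}},
\qquad s_k=e_1^TX^ke_1 .
\label{weyl}
\end{equation}
The evolution of $m$ under the Toda flows is elementary \cite{moser}, so
integration of the flows comes down to restoring $X$. For tri-diagonal $X$ this
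is the classical moment problem. Faybusovich and Gekhtman \cite{fg} inverted
the Moser map on a family of $(2n-2)$-dimensional orbits, called elementary.
They proposed to relax their genericity assumptions and to treat more general
orbits, where a collection of rational functions is required. For generic
orbits such a reconstruction goes back to \cite{dlnt,singer}.

The formulas of \cite{fg} were extended by Gekhtman, Shapiro and Vainshtein
\cite{gsv} to the double Bruhat cells $G^{u,v}\subset GL_n$ with $u,v$ Coxeter
elements, and by Gekhtman \cite{g} to block versions of these cells. Related
inverse problems have been solved for matrices attached to orthogonal rational
functions with prescribed poles \cite{vfgm,vvv} and for band matrices
\cite{bfm,at}. Recently Chernyakov, Sharygin and Talalaev \cite{cst} restored a
generic full symmetric Toda trajectory with a given spectrum from a
tri-diagonal trajectory and a constant matrix. As far as we know, the data that
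correspond to an arbitrary given orbit have not been described.

Our purpose is to describe these data and to solve the inverse problem on every
orbit. It is enough to consider an indecomposable orbit $\O$. We attach to
$X\in\O$ a flag of polynomials $R(X)$, which is a constant of motion. It ranges
over a smooth rational variety $\Sigma_\O$ of dimension $\dim\O-2(n-1)$ that
{\it does not depend on the spectrum of $X$}. The map $X\mapsto(m,R)$ identifies
a dense open part of $\O$ with an explicit dense open part of the product of the
space of Weyl functions and $\Sigma_\O$, and its inverse is given by
determinants (Theorem \ref{main}). The varieties $\Sigma_\O$ are constructed in
sect.~2 and the inverse problem is solved in sect.~3. There we also treat all
double Bruhat cells with $u,v$ of full support, and obtain formulas for
factorization parameters that contain the main theorem of \cite{fg}.

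In sect.~4 we show that the Weyl function alone suffices exactly when
$\dim\O=2n-2$, and we give the complete list of such orbits (Theorem
\ref{toda}). They are known as Toda orbits, and families of them were
constructed by Symes \cite{symes} and by Goodman and Wallach \cite{gw}. We claim
no novelty for individual members of the list. Our contribution is a proof that
it is complete and the inversion of the Moser map on all its members. The
symmetric case is the subject of sect.~5.

Several tools are borrowed. Encoding a Hessenberg matrix with a given spectrum
by a flag is the idea of the companion embedding \cite{efs}.
Bi-orthogonalization by the Gauss factorization of a moment matrix is standard
(see, e.g., \cite{vvv}), and Theorem \ref{factor} is a moment version of the
Chamber Ansatz \cite{bfz,fz}.

\section{Co-adjoint Orbits in the Hessenberg Case}

We assume $n\ge2$ and work over $\C$ until sect.~5. Let $e_j$ be the standard
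basis vectors, $e_{jk}$ the matrix units and $J=\sum_j e_{j+1,j}$. We write
$\b_+,\b_-,\n_-$ for the algebras of upper, lower and strictly lower triangular
matrices, $\B_\pm$ for the groups of invertible elements of $\b_\pm$, and
$\H=J+\b_+$ for the set of Hessenberg matrices.

The trace form identifies $\b_-^*$ with $\mathfrak{gl}_n/\n_-$, and hence with
$\H$. For a matrix $X_0$, put
\[
\hO=\{g(X_0+\xi)g^{-1}:\ g\in\B_-,\ \xi\in\n_-\},\qquad \O=\hO\cap\H .
\]
Then $\O$ is a co-adjoint orbit of $\B_-$, and $\hO\cong\O\times\n_-$ consists
of all matrices whose upper triangular part, diagonal included, is that of an
element of $\O$. Both sets are smooth, irreducible and locally closed. The trace
takes a constant value $\tau$ on them.

Let $E_k=\spn(e_k,\ldots,e_n)$ and $E_{n+1}=0$. We call $\O$
{\it indecomposable} if $X_0$ preserves none of $E_2,\ldots,E_n$. This does not
depend on the choice of $X_0\in\hO$. Any other orbit consists of block lower
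triangular matrices and is the product of the orbits of the diagonal blocks, so
it can be treated one block at a time.

Let $\Pi_d$ be the space of polynomials in $\lambda$ of degree at most $d$.
Denote by $\F$ the variety of complete flags
\[
R=(R_1\subset\cdots\subset R_{n-1}=W),\qquad W=\Pi_{n-2}.
\]
A {\it frame} is a column $y=(y_1,\ldots,y_n)^T$ in which $y_1,\ldots,y_{n-1}$
is a basis of $W$ and $y_n$ is a monic polynomial of degree $n-1$. It defines
the flag $R_i=\spn(y_1,\ldots,y_i)$. Frames form a Zariski locally trivial
principal bundle over $\F$ with the group $\B'=\{g\in\B_-:g_{nn}=1\}$.

With any matrix $X$ we associate
\begin{equation}
P(\lambda)=\det(\lambda\one-X),\qquad y(\lambda)=P(\lambda)(\lambda\one-X)^{-1}e_n .
\label{Py}
\end{equation}
The entries of $y$ are the cofactors of the last row of $\lambda\one-X$, so they
depend only on the first $n-1$ rows of $X$. Let $\U$ be the open set of matrices
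for which $e_n$ is a cyclic vector.

\begin{lem}\label{frames}
The column $y$ is a frame if and only if $X\in\U$. The map $X\mapsto(P,y)$ is an
isomorphism of $\U$ onto the set of all pairs formed by a monic polynomial of
degree $n$ and a frame. Its inverse is determined by
\begin{equation}
\lambda y=Xy+Pe_n .
\label{eigen}
\end{equation}
Conjugation by $g\in\B'$ replaces $y$ with $gy$. The first $n-1$ rows of $X$ are
determined by $y$, and the upper triangular part of $X$ is determined by $y$ and
$\tr X$.
\end{lem}

\begin{pf}
By the Hamilton--Cayley theorem, the coefficient of $\lambda^{n-1-k}$ in $y$ is
obtained by applying to $e_n$ a monic polynomial in $X$ of degree $k$. Thus the
leading coefficient is $e_n$, and the entries of $y$ are linearly independent
exactly when $e_n$ is cyclic.

Given $P$ and a frame $y$, each $\lambda y_i-\delta_{in}P$ lies in $\Pi_{n-1}$,
so (\ref{eigen}) defines a unique $X$. It represents multiplication by $\lambda$
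in $\C[\lambda]/(P)$. Hence its characteristic polynomial is $P$, and (\ref{Py})
holds. The remaining claims follow from (\ref{eigen}), because $ge_n=e_n$ and
$P$ enters only the last equation.
\end{pf}

For $X\in\U$ we denote by $R(X)$ the flag of $y$. It does not change when $X$ is
conjugated by $\B_-$. The next lemma is close to the results of \cite{bgrs} on
eigenvalues of matrices with a given upper triangular part. We give a direct
proof.

\begin{lem}\label{cyclic}
If $\O$ is indecomposable, then $X_0+\xi\in\U$ for generic $\xi\in\n_-$.
\end{lem}

\begin{pf}
Regard the entries $\xi_{lk}$, $l>k$, as indeterminates. Put $X=X_0+\xi$ and
$G=(\lambda\one-X)^{-1}$, so that
\begin{equation}
\frac{\partial G_{ab}}{\partial\xi_{lk}}=G_{al}G_{kb},\qquad
\frac{\partial P}{\partial\xi_{lk}}=-P\,G_{kl}.
\label{der}
\end{equation}
It suffices to show that $P$ is irreducible in $\C[\lambda,\xi]$. Indeed, $P$ is
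then irreducible over $\C(\xi)$ and must be the minimal polynomial of the vector
$e_n$.

First we show that $G_{1n}\ne0$. Let $k$ be the least index with $G_{kn}\ne0$,
and suppose that $k\ge2$. For $j<k<l$, differentiating $G_{jn}=0$ in $\xi_{lk}$
gives $G_{jl}=0$. The coefficient of $\lambda^{-2}$ in $G_{jl}$ is $x_{jl}$, so
$x_{jl}=0$. The $j$th entry of the equation $(\lambda\one-X)Ge_n=e_n$ now gives
$x_{jk}G_{kn}=0$. Thus $X$ preserves $E_k$, a contradiction. For $1<i<n$ we have
$\partial G_{1i}/\partial\xi_{ni}=G_{1n}G_{ii}\ne0$, so $G_{1i}\ne0$ as well. By
(\ref{der}), every variable $\xi_{i1}$ occurs in $P$.

Next we show that $P$ has no root $a\in\C$. Otherwise $(X-a\one)w=0$ for a
nonzero $w\in\C(\xi)^n$. Let $w_k$ be its first nonzero entry. For $l>k$ we get
$(X-a\one)\,\partial w/\partial\xi_{lk}=-w_ke_l$. Hence, over $\C(\xi)$, the
space $(X-a\one)E_k$ contains $E_{k+1}$. It equals $E_{k+1}$, since $w\in E_k$
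is in the kernel. So $X$ preserves both $E_k$ and $E_{k+1}$. At least one of
them is among $E_2,\ldots,E_n$, which is again a contradiction.

Finally, write $P=P_1P_2$, where $P_1$ is irreducible and involves $\xi_{n1}$.
The total degree of $P$ in the variables of any one row or column is at most
one. Therefore $P_2$ involves no $\xi_{i1}$, all the $\xi_{i1}$ occur in $P_1$,
and so $P_2$ involves no variable from any row. Thus $P_2\in\C[\lambda]$, and
$P_2$ is constant by the previous paragraph.
\end{pf}

For an indecomposable orbit we now define
\begin{equation}
\Sigma_\O=\{R(X_0+\xi):\ \xi\in\n_-,\ X_0+\xi\in\U\}=R(\hO\cap\U)\subset\F .
\label{Sigma}
\end{equation}

\begin{prop}\label{sigma}
{\rm (i)} A matrix $X\in\U$ lies in $\hO$ if and only if $\tr X=\tau$ and
$R(X)\in\Sigma_\O$. As $\O$ runs through the indecomposable orbits with a given
trace, the sets $\Sigma_\O$ form a partition of $\F$.

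{\rm (ii)} $\Sigma_\O$ is a smooth, irreducible, rational, locally closed
subvariety of dimension $\dim\O-2(n-1)$.
\end{prop}

\begin{pf}
(i) Suppose that $X,X'\in\U$ have the same flag and the same trace. After a
conjugation by $\B'$ they have the same frame. By Lemma \ref{frames} they then
differ by an element of $\n_-$. This proves the first claim and shows that the
sets $\Sigma_\O$ are disjoint. They cover $\F$, because every flag occurs with
every trace, and a matrix from $\U$ preserves none of $E_2,\ldots,E_n$.

(ii) By Lemma \ref{frames}, the matrices from $\U$ with trace $\tau$ form a
locally trivial bundle over $\F$. Its fibre $\C^{n-1}\times\B'$ has dimension
$n-2+\frac{n(n+1)}2$. By (i), the preimage of $\Sigma_\O$ is $\hO\cap\U$. By
Lemma \ref{cyclic} this is a nonempty open subset of $\hO$, of dimension
$\dim\O+\frac{n(n-1)}2$. All claims except rationality follow.

Let $Z$ be the affine space of $(n-1)\times n$ matrices obtained by deleting the
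last row from $X_0+\xi$. The group
$S=\{g\in\B_-:gX_0g^{-1}\in X_0+\n_-\}$ acts on $Z$ through conjugation, and $R$
maps a dense open invariant subset of $Z$ onto $\Sigma_\O$. The fibres of this
map are the $S$-orbits. Indeed, let $X,X'\in(X_0+\n_-)\cap\U$ have the same
flag. Then for some $g\in\B'$ the matrices $gXg^{-1}$ and $X'$ have the same
first $n-1$ rows and the same upper triangular part, and the latter forces
$g\in S$. Consequently, $\C(\Sigma_\O)=\C(Z)^S$.

Order the coordinates $\xi_{ij}$ on $Z$ by increasing $i-j$. An element of $S$
sends each coordinate to a nonzero multiple of itself plus an affine function of
the preceding ones. Miyata's lemma \cite{miyata} says that if a group $S$ acts
by automorphisms on a polynomial ring $K[t]$ and preserves the field $K$, then
$K(t)^S=K^S(p)$ for some invariant $p\in K[t]$. Adjoining the coordinates one at
a time, we conclude that $\C(Z)^S$ is purely transcendental over $\C$.
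\end{pf}

\section{Solution of the Inverse Problem}

Let $\W$ be the set of functions $m=Q/P=\sum_{k\ge0}s_k\lambda^{-k-1}$, where
$P$ and $Q$ are coprime monic polynomials of degrees $n$ and $n-1$. Those for
which the roots of $P$ sum to $\tau$ form a variety $\W_\tau$ of dimension
$2n-2$.

The {\it moment functional} $L(\lambda^k)=s_k$ vanishes on multiples of $P$. It
is thus defined on the algebra $A=\C[\lambda]/(P)$, and so on all rational
functions that are regular at the roots of $P$. It can be evaluated by partial
fractions, since $L((\lambda-a)^{-k-1})=-m^{(k)}(a)/k!$. If $m=m(\lambda,X)$,
then $L(f)=e_1^Tf(X)e_1$.

If $y$ is any frame of a flag $R$, we call the functions $r_i=y_i/y_1$,
$i=1,\ldots,n$, a {\it rational basis} of $R$, and the roots of $y_1$ the
{\it poles} of $R$. When no pole is a root of $P$, the $r_i$ form a basis of $A$.

We call a matrix $X$ {\it nondegenerate} if the polynomials $y_1$ and $P$ in
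(\ref{Py}) are coprime. In other words, the $(1,n)$ entry of the resolvent has
degree $n$. Such a matrix lies in $\U$, because $f(X)e_n=0$ implies that $P$
divides $fy_1$.

\begin{lem}\label{flag}
Let $X$ be nondegenerate and let $r$ be a rational basis of $R(X)$. Then the
matrix with rows $e_1^Tr_i(X)$, $i=1,\ldots,n$, belongs to $\B_-$.
\end{lem}

\begin{pf}
Take $y$ from (\ref{Py}). The map $\psi(w)=wy\bmod P$ is an isomorphism from the
space of row vectors onto $A$, and $\psi(wX)=\lambda\psi(w)$ by (\ref{eigen}).
Hence $\psi$ sends $e_1^T(y_i/y_1)(X)$ to $y_i=\psi(e_i^T)$. For this frame the
matrix in question is $\one$, and any other frame differs from $y$ by an element
of $\B'$.
\end{pf}

In order to treat Hessenberg matrices, symmetric matrices and Bruhat cells
together, we first use two flags. Let $m\in\W$, and let $R,\tilde R\in\F$ have
rational bases $r,\tilde r$ and no poles among the roots of $P$. For $l=0,1$
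define
\begin{equation}
M^{(l)}=\bigl(L(\lambda^lr_a\tilde r_b)\bigr)_{a,b=1}^n,\qquad
\Delta^{(l)}_i=\det\bigl(L(\lambda^lr_a\tilde r_b)\bigr)_{a,b=1}^i,\qquad
\Delta^{(l)}_0=1 .
\label{det}
\end{equation}
We call such a triple $(m,R,\tilde R)$ {\it admissible} if $\Delta^{(0)}_i\ne0$
for $i=1,\ldots,n$. This does not depend on the choice of the bases. For an
admissible triple there is a unique factorization $M^{(0)}=\alpha\beta$ with
$\alpha\in\B_-$ and $\beta$ upper unipotent.

\begin{lem}\label{dense}
For any $R,\tilde R$ and $\tau$, the triple $(m,R,\tilde R)$ is admissible for
all $m$ in a dense open subset of $\W_\tau$.
\end{lem}

\begin{pf}
The conditions are open, so one example is enough. For
$m=\sum_j\rho_j/(\lambda-\lambda_j)$, the Cauchy--Binet formula shows that
$\Delta^{(0)}_i$ is a homogeneous polynomial in the $\rho_j$, in which
$\rho_1\cdots\rho_i$ has the coefficient
\[
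\det\bigl(r_a(\lambda_j)\bigr)_{a,j=1}^i\,
\det\bigl(\tilde r_a(\lambda_j)\bigr)_{a,j=1}^i .
\]
This is nonzero for generic $\lambda_j$ with sum $\tau$. For $i<n$ the reason is
that $\lambda_1,\ldots,\lambda_i$ are free and the functions are linearly
independent. For $i=n$ both factors are nonzero multiples of the Vandermonde
determinant. It remains to take generic $\rho_j$ with sum $1$.
\end{pf}

\begin{prop}\label{two}
Consider the matrices $X$ such that $X$ and $X^T$ are nondegenerate, up to
conjugation by diagonal matrices. The map $X\mapsto(m(\lambda,X),R(X),R(X^T))$
is a bijection from this set onto the set of admissible triples. Its inverse is
\begin{equation}
X=\alpha^{-1}M^{(1)}\beta^{-1}.
\label{X}
\end{equation}
\end{prop}

\begin{pf}
Lemma \ref{flag}, applied to $X$ and $X^T$, gives $M^{(l)}=\alpha'X^l\beta'$
with $\alpha'\in\B_-$ and $\beta'\in\B_+$. Hence all $\Delta_i^{(0)}$ are
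nonzero. In particular, the form $L(ff')$ on $A$ is nondegenerate. So $P$ and
$Q=Pm$ are coprime, since for a common factor $h$ the element $P/h$ would lie in
the kernel of the form. The triple is therefore admissible. The factorization
$\alpha'\beta'$ differs from $\alpha\beta$ by a diagonal matrix, so $X$ is
diagonally conjugate to (\ref{X}). This proves injectivity.

Conversely, take an admissible triple and define $X$ by (\ref{X}). The columns
$f=\alpha^{-1}r$ and $\tilde f=(\beta^{-1})^T\tilde r$ satisfy
\begin{equation}
L(f_i\tilde f_j)=\delta_{ij},\qquad x_{ij}=L(\lambda f_i\tilde f_j),\qquad
f_1=\tilde f_1=1 .
\label{bio}
\end{equation}
They are dual bases of $A$, so
\begin{equation}
\lambda f=Xf,\qquad \lambda\tilde f=X^T\tilde f\qquad\mbox{in }A .
\label{mult}
\end{equation}
It follows that $e_1^TX^ke_1=L(\lambda^k)$, that is, $m(\lambda,X)=m$.

Multiplying $f$ by a suitable generator of $R_1$, we obtain a frame $y$ of $R$.
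By (\ref{mult}), the entries of $(\lambda\one-X)y$ are divisible by $P$. The
first $n-1$ of them have degree less than $n$, and the last one is monic of
degree $n$. So (\ref{eigen}) holds. By Lemma \ref{frames}, $R(X)=R$, and $X$ is
nondegenerate because $y_1$ is coprime to $P$. The same argument applies to
$X^T$ and $\tilde f$.
\end{pf}

In the Hessenberg case we use the {\it standard} flag $\tilde R_i=\Pi_{i-1}$,
with $\tilde r_b=\lambda^{b-1}$. Put $s_{a,k}=L(\lambda^kr_a)$. Then
$\Delta_i^{(l)}=\det(s_{a,l+b-1})_{a,b=1}^i$.

\begin{thm}\label{main}
Let $\O\subset\H$ be any indecomposable co-adjoint orbit, and let $\tau$ be its
trace. The nondegenerate elements form a dense open subset $\O'\subset\O$. The
map
\[
\O'\to\W_\tau\times\Sigma_\O,\qquad X\mapsto\bigl(m(\lambda,X),R(X)\bigr),
\]
is an isomorphism onto the dense open set of pairs such that $m$ and $R$ have no
common poles and $\Delta^{(0)}_1\cdots\Delta^{(0)}_n\ne0$. Its inverse is
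$x_{ij}=L(\lambda f_i\tilde f_j)$, where
\begin{equation}
f_i=\frac1{\Delta^{(0)}_i}
\det\begin{bmatrix}
s_{1,0}&\cdots&s_{1,i-2}&r_1\\
\vdots&&\vdots&\vdots\\
s_{i,0}&\cdots&s_{i,i-2}&r_i
\end{bmatrix},\qquad
\tilde f_j=\frac1{\Delta^{(0)}_{j-1}}
\det\begin{bmatrix}
s_{1,0}&\cdots&s_{1,j-1}\\
\vdots&&\vdots\\
s_{j-1,0}&\cdots&s_{j-1,j-1}\\
1&\cdots&\lambda^{j-1}
\end{bmatrix}.
\label{ff}
\end{equation}
\end{thm}

\begin{pf}
Let $X\in\H$. The column (\ref{Py}) formed for $X^T$ has $y_1=1$, and
(\ref{eigen}) then gives $\deg y_i=i-1$. Thus $X^T$ is nondegenerate and
$R(X^T)$ is standard. Conversely, if $\tilde R$ is standard, then $\tilde f_j$
is a monic polynomial of degree $j-1$, and (\ref{mult}) shows that the matrix
(\ref{X}) lies in $\H$. Distinct elements of $\H$ are not diagonally conjugate.

Proposition \ref{two} therefore gives a bijection between all nondegenerate
elements of $\H$ and the pairs in $\W\times\F$ that satisfy the stated
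conditions. By Proposition \ref{sigma}(i), the matrix belongs to $\O$ exactly
when the pair belongs to $\W_\tau\times\Sigma_\O$. Such pairs exist by Lemmas
\ref{cyclic} and \ref{dense}. So both open sets are nonempty, and they are dense
by irreducibility.

Formulas (\ref{ff}) are Cramer's rule for $\alpha^{-1}r$ and
$(\beta^{-1})^T\tilde r$. A frame can locally be chosen to depend regularly on
$R$, so the inverse map is regular.
\end{pf}

Consider the Toda flows $\dot X=[X,(X^k)_{\le0}]$, where the subscript denotes
the lower triangular part.

\begin{cor}\label{flows}
Along the $k$th flow on $\O'$ the flag $R$ is constant, and the moment
functional evolves by
\begin{equation}
L_t(f)=L_0\bigl(fe^{t\lambda^k}\bigr)\big/L_0\bigl(e^{t\lambda^k}\bigr).
\label{evol}
\end{equation}
Any two indecomposable orbits with the same dimension and trace are related by a
birational map that preserves the Weyl function and intertwines all Toda flows.
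\end{cor}

\begin{pf}
For small $t$, write $\exp(tX(0)^k)=g(t)u(t)$ with $g\in\B_-$ and $u$ upper
unipotent. Then $X(t)=g^{-1}X(0)g$ satisfies $g^{-1}\dot g=(X(t)^k)_{\le0}$, so
it is the solution, and $R$ is constant. Since $e_1^Tg=g_{11}e_1^T$ and
$ue_1=e_1$, we get (\ref{evol}). For the last claim, use the identity map on
$\W_\tau$ and any birational map between the two varieties $\Sigma_\O$. Such a
map exists by Proposition \ref{sigma}(ii).
\end{pf}

We turn to the double Bruhat cells $G^{u,v}=\B_+u\B_+\cap\B_-v\B_-$, which are
irreducible \cite{fz}. A permutation has {\it full support} if every simple
transposition occurs in its reduced words. Let $\ell(v)$ be the length of $v$,
and put $\Sigma_v=R(\B_-v\B_-\cap\U)$.

\begin{thm}\label{cells}
Let $u,v\in S_n$ have full support. Then $\Sigma_v$ is a smooth irreducible
locally closed subvariety of $\F$ of dimension $\ell(v)-n+1$. The matrices
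$X\in G^{u,v}$ with $X$ and $X^T$ nondegenerate form a dense open subset. Up to
diagonal conjugation, they correspond bijectively, via (\ref{X}), to the
admissible triples in $\W\times\Sigma_v\times\Sigma_{u^{-1}}$ with $P(0)\ne0$.
\end{thm}

\begin{pf}
Let $X,X'\in\U$ be invertible and have the same flag. After a conjugation by
$\B'$ their first $n-1$ rows agree, and then $X'X^{-1}\in\B_-$. So an invertible
$X\in\U$ lies in $\B_-v\B_-$ if and only if $R(X)\in\Sigma_v$.

The element $v$ dominates some Coxeter element in the Bruhat order. Hence the
closure of $\B_-v\B_-$ contains the matrix of an $n$-cycle, which lies in $\U$.
So $\B_-v\B_-\cap\U$ is nonempty, of dimension $\ell(v)+\frac{n(n+1)}2$.
Invertible elements of $\U$ form a locally trivial bundle over $\F$ with a smooth
irreducible fibre of dimension $n-1+\frac{n(n+1)}2$. This proves the claim about
$\Sigma_v$. The rest follows from Proposition \ref{two} and Lemma \ref{dense},
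because $X\in\B_+u\B_+$ means that $X^T\in\B_-u^{-1}\B_-$.
\end{pf}

The varieties $\Sigma_v$ and $\Sigma_{u^{-1}}$ are points exactly when $u$ and
$v$ are Coxeter elements, which is the setting of \cite{gsv}. We now show that
in general the factorization parameters are still Laurent monomials in moment
determinants.

Fix an admissible triple with $P(0)\ne0$, and put $\R_i=\spn(r_1,\ldots,r_i)$.
Both $\R=(\R_i)_{i<n}$ and $\lambda\R=(\lambda\R_i)_{i<n}$ are complete flags in
$\R_n$. Join them by a chain of flags
\[
\R=F^0,\ F^1,\ \ldots,\ F^N=\lambda\R
\]
in which $F^{k-1}$ and $F^k$ differ only in the subspace of dimension $i_k$. The
shortest chains correspond to the reduced words of the relative position of the
two flags. Choose a basis $\omega_k$ of $F^k_{i_k-1}$, and functions $h_k,h_k'$
that complete it to bases of $F^{k-1}_{i_k}$ and $F^k_{i_k}$, respectively. These
choices do not involve $m$. For any list of functions in $\R_n$, write
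\[
[w_1,\ldots,w_i]=\det\bigl(L(w_a\tilde r_b)\bigr)_{a,b=1}^i .
\]

\begin{thm}\label{factor}
Suppose that $[\omega_k,h'_k]\ne0$ for all $k$, as is the case for generic $m$.
Then the matrix (\ref{X}) factors as
\[
X=X_-(\one+t_Ne_{i_N,i_N+1})\cdots(\one+t_1e_{i_1,i_1+1}),
\]
where $X_-\in\B_-$ has diagonal entries $d_1,\ldots,d_n$, and
\begin{equation}
d_i=\frac{\Delta^{(1)}_i\Delta^{(0)}_{i-1}}{\Delta^{(0)}_i\Delta^{(1)}_{i-1}},
\qquad
t_k=\frac{[\omega_k]\,[\omega_k,h_k,h'_k]}{[\omega_k,h_k]\,[\omega_k,h'_k]} .
\label{dt}
\end{equation}
If $X\in\H$, then $X_-=J+\diag(d_1,\ldots,d_n)$.
\end{thm}

\begin{pf}
The claim about generic $m$ is proved as in Lemma \ref{dense}. Identify
$w\in\R_n$ with the row $(L(w\tilde r_b))_{b=1}^n$. By admissibility and the
assumption, a basis of any subspace $F^k_i$ has a nonzero bracket. So there is a
unique upper unipotent matrix $\beta_k$ whose first $i$ rows span $F^k_i$ for
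every $i$. We have $\beta_0=\beta$, and $M^{(1)}=\alpha_N\beta_N$ for some
$\alpha_N\in\B_-$. Hence
\[
X=(\alpha^{-1}\alpha_N)(\beta_N\beta_0^{-1}).
\]
The diagonal entries of $\alpha$ and $\alpha_N$ are
$\Delta^{(0)}_i/\Delta^{(0)}_{i-1}$ and $\Delta^{(1)}_i/\Delta^{(1)}_{i-1}$,
which gives $d_i$. Right multiplication by upper unipotent matrices preserves
$\H$, which gives the last claim.

Let $i=i_k$. Since $F^{k-1}$ and $F^k$ differ only in dimension $i$, we have
$\beta_k=(\one+t_ke_{i,i+1})\beta_{k-1}$, where $t_k$ is the difference of the
$(i,i+1)$ entries of $\beta_k$ and $\beta_{k-1}$. Let $[\ \cdot\ ]^*$ denote a
bracket of order $i$ with $\tilde r_i$ replaced by $\tilde r_{i+1}$. Then
\[
t_k=\frac{[\omega_k,h'_k]^*}{[\omega_k,h'_k]}-\frac{[\omega_k,h_k]^*}{[\omega_k,h_k]} .
\]
Sylvester's identity
$[\omega,h][\omega,h']^*-[\omega,h'][\omega,h]^*=[\omega][\omega,h,h']$
completes the proof.
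\end{pf}

Interchanging $R$ and $\tilde R$ replaces $X$ with a diagonal conjugate of $X^T$,
so the same theorem factors $X_-$.

\medskip
\noindent{\bf Remark.} Let $I\subset\{2,\ldots,n\}$ contain $n$, and let $-l_i$
be the number of elements of $\{2,\ldots,i\}\setminus I$. Take
$\R_i=\spn(\lambda^{l_i},\ldots,\lambda^{l_i+i-1})$ and the standard $\tilde R$.
For each $i$ either $\lambda\R_{i-1}\subset\R_i$ or
$\R_{i-1}\subset\lambda\R_i$, so there is a chain that changes each subspace
once. In dimension $i$ it has
$\omega=(\lambda^{l_i+1},\ldots,\lambda^{l_i+i-1})$, $h=\lambda^{l_i}$ and
$h'=\lambda^{l_i+i}$. With $s_k=L(\lambda^k)$ for $k\in\mathbb Z$ and
$H_i^{(l)}=\det(s_{l+a+b})_{a,b=0}^{i-1}$, the corresponding parameter is
\[
c_i=\frac{H^{(l_i+1)}_{i-1}H^{(l_i)}_{i+1}}{H^{(l_i)}_iH^{(l_i+1)}_i},
\qquad\mbox{while}\qquad \Delta_i^{(l)}=H_i^{(l_i+l)} .
\]
Reversing the order of columns turns these Hankel determinants into Toeplitz
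ones and gives the formulas of \cite[Theorem 3.7]{fg}.

\section{Orbits with an Invertible Moser Map}

By Theorem \ref{main}, the Weyl function determines a generic element of $\O$
exactly when $\Sigma_\O$ is a point. To find these orbits we compute the tangent
space of $\Sigma_\O$ by means of the Bezoutian
\[
\Bez(f,h)=\frac{f(\lambda)h(\mu)-h(\lambda)f(\mu)}{\lambda-\mu}.
\]
It is skew-symmetric in $f,h$ and symmetric in $\lambda,\mu$, and
\begin{equation}
\Bez(wf,wh)=w(\lambda)w(\mu)\Bez(f,h).
\label{scale}
\end{equation}
If $f,h\in\Pi_d$, then $\Bez(f,h)\in\Pi_{d-1}\otimes\Pi_{d-1}$. In tensor
products the first factor refers to $\lambda$ and the second to $\mu$.

\begin{lem}\label{bez}
Let $y$ be a frame of $R\in\Sigma_\O$, and let $\phi_1,\ldots,\phi_{n-1}$ be the
basis of $W^*$ dual to $y_1,\ldots,y_{n-1}$. Then $\dim\O-2(n-1)$ is the rank of
the matrix
\[
\Omega_{(a,b),(c,d)}=(\phi_a\otimes\phi_c)\Bez(y_b,y_d),\qquad b<a<n,\quad d<c<n .
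\]
In particular, $\dim\O=2n-2$ if and only if
\begin{equation}
\Bez(R_i,R_j)\subset R_i\otimes W+W\otimes R_j\qquad(1\le i,j\le n-1).
\label{zero}
\end{equation}
\end{lem}

\begin{pf}
Take $X\in\hO\cap\U$ with the frame $y$. The map $R:\hO\cap\U\to\Sigma_\O$ is a
locally trivial bundle, and $T_X\hO=[\b_-,X]+\n_-$. The flag is not affected by
conjugation by $\B_-$ or by a change of the last row. So $T_R\Sigma_\O$ is
spanned by the derivatives of $R(X+te_{ab})$ at $t=0$, where $b<a<n$.

Fix $a,b$ and define a linear map $T:\Pi_{n-1}\to W$ by $Ty_i=\dot y_i$. Its
values lie in $W$ because $y_n$ remains monic. Differentiating the first $n-1$
equations in (\ref{eigen}) gives
\begin{equation}
\lambda\,Tf-T(\lambda f)=\phi_a(f)\,y_b\qquad(f\in W).
\label{lin}
\end{equation}
This equation has at most one solution. Indeed, a solution of the homogeneous
equation satisfies $T(\lambda^k)=\lambda^kT(1)$ for $k\le n-1$, and
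$\lambda^{n-1}T(1)\in W$ forces $T(1)=0$. On the other hand,
\[
\lambda\Bez(y_b,f)-\Bez(y_b,\lambda f)=y_b(\lambda)f(\mu),
\]
so the solution of (\ref{lin}) is $Tf=(\mathrm{id}\otimes\phi_a)\Bez(y_b,f)$.

The numbers $\phi_c(Ty_d)$, $d<c<n$, are coordinates on $T_R\F$. By symmetry of
the Bezoutian, they form the row $(a,b)$ of $\Omega$. Together with Proposition
\ref{sigma}(ii) this proves the first claim. The second follows because the
annihilator of $R_i\otimes W+W\otimes R_j$ is spanned by $\phi_a\otimes\phi_c$
with $a>i$ and $c>j$.
\end{pf}

As before, we write $\R_j=R_j/y_1$, so that $\R_1=\C$. For a monic polynomial
$\chi$, let $\Gamma_\chi$ be the space of fractions $w/\chi$ with
$\deg w<\deg\chi$. A space $\Gamma_\chi\oplus\Pi_d$ can be enlarged by the
following three moves:
\begin{itemize}
\item[(A)] pass to $\Gamma_{(\lambda-a)\chi}\oplus\Pi_d$, where $a\in\C$;
\item[(B)] pass to $\Gamma_\chi\oplus\Pi_{d+1}$;
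\item[(C)] adjoin a polynomial of degree $d+2$, and at the next step pass to
$\Gamma_\chi\oplus\Pi_{d+2}$.
\end{itemize}
Moves (A) and (B) alone produce the flags that underlie rational Krylov
subspaces \cite{vvv}.

\begin{prop}\label{moves}
A flag $R$ satisfies (\ref{zero}) if and only if the sequence
$\R_1\subset\cdots\subset\R_{n-1}$ is built from $\R_1=\Pi_0$ by the moves
{\rm (A), (B), (C)}.
\end{prop}

\begin{pf}
Assume (\ref{zero}). By (\ref{scale}), it has the following consequence.
\begin{itemize}
\item[$(*)$] Let $h\in\R_i$ and $g\in\R_j$. A linear functional that vanishes on
$\R_i$, applied to $\Bez(h,g)$ in the variable $\lambda$, gives an element of
$\R_j$.
\end{itemize}

We first use $(*)$ with $i=1$ and $h=1$. Write $g=g_++g_-$, where $g_+$ is a
polynomial and $g_-$ vanishes at infinity. The expansion at $\lambda=\infty$ is
\[
\frac{g(\lambda)-g(\mu)}{\lambda-\mu}
=\sum_{k\ge0}\lambda^k\bigl(\mu^{-k-1}g_+(\mu)\bigr)_+
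-\sum_{k\ge0}\lambda^{-k-1}\bigl(\mu^kg_-(\mu)\bigr)_- .
\]
Taking the coefficient of any nonzero power of $\lambda$ is a functional that
vanishes on $\R_1$. So, together with $g$, the space $\R_j$ contains
$(\lambda^kg_-)_-$ for $k\ge0$ and $(\lambda^{-k}g_+)_+$ for $k\ge2$. In
particular, it contains $g_-$ and $g_+$.

The functions $g_-$ thus form a finite-dimensional $\C[\lambda]$-submodule of
$\C(\lambda)/\C[\lambda]$. Every such submodule is some $\Gamma_\chi$, because
fractional ideals of $\C[\lambda]$ are principal. Therefore
\[
\R_j=\Gamma_{\chi_j}\oplus V_j ,
\]
where $V_j$ is a space of polynomials that contains $1$. If $d$ is the largest
degree in $V_j$, then $V_j\supset\Pi_{d-2}$. Hence either $V_j=\Pi_d$, or
$d\ge2$ and $V_j=\Pi_{d-2}\oplus\C h$ with $\deg h=d$. In the second case we say
that $V_j$ has a gap. The space $V_{n-1}$ has no gap, since $\R_{n-1}=W/y_1$. At
each step exactly one of $\deg\chi_j$ and $\dim V_j$ grows by one.

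It remains to show that a gap is filled at the very next step. Let $V_j$ have a
gap, and suppose that $V_{j+1}=V_j$, so that $\chi_{j+1}=(\lambda-a)\chi_j$. On
fractions with the denominator $\chi_{j+1}$ consider the functional
$w\mapsto(\chi_{j+1}w)(a)$. It vanishes on $\R_j$ and sends
$\Bez(h,1/\chi_{j+1})$ to $h(\mu)/(\mu-a)$. By $(*)$, this function lies in
$\R_{j+1}$. But its polynomial part has degree $d-1$, a contradiction. So
$\dim V_{j+1}=d+1$. If $V_{j+1}$ had an element of degree greater than $d$, it
would also contain $\Pi_{d-1}$ and $h$, and its dimension would be at least
$d+2$. Hence $V_{j+1}=\Pi_d$. This shows that the flag is built by the three
moves.

Conversely, let $R$ be built by these moves. By symmetry, it is enough to check
(\ref{zero}) for $i\le j$. If $V_j$ has no gap, then $R_j=w\Pi_{j-1}$ for the
polynomial $w=y_1/\chi_j$, and $\Bez(R_j,R_j)\subset R_j\otimes R_j$ by
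(\ref{scale}). If $V_j$ has a gap, then
\[
R_{j-1}=w\Pi_{j-2},\qquad R_j=R_{j-1}\oplus\C wh,\qquad R_{j+1}=w\Pi_j ,
\]
where now $h$ is monic of degree $j$. Since $\Bez(wh,wh)=0$ and
$\Bez(R_{j-1},R_{j-1})\subset W\otimes R_j$, we only need to consider
$\Bez(wf,wh)$ with $f\in\Pi_{j-2}$ and $wf\in R_i$. We have
\[
\Bez(f,h)+f(\lambda)\mu^{j-1}\in\Pi_{j-1}\otimes\Pi_{j-2}.
\]
Multiplying by $w(\lambda)w(\mu)$, we get
$\Bez(wf,wh)\in R_i\otimes W+W\otimes R_{j-1}$.
\end{pf}

We now translate the moves into matrices. A {\it pattern} is a sequence of pairs
of integers $(p_s,q_s)$, $s=1,\ldots,k$, such that
\begin{equation}
1=p_1<p_2\le q_1<p_3\le q_2<\cdots<p_k\le q_{k-1}<q_k=n,\qquad
q_s-p_{s+1}\in\{0,1\}.
\label{pattern}
\end{equation}
An index that is not one of the $p_s,q_s$ will be called {\it free}. Given a
pattern and numbers $a_1,\ldots,a_n$ with $a_{p_1}=\cdots=a_{p_k}=0$, put
\begin{equation}
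X_0=J+\sum_{s=1}^ke_{p_sq_s}+\diag(a_1,\ldots,a_n).
\label{normal}
\end{equation}
Define polynomials $h_1=1,h_2,\ldots,h_k$ by
\[
h_{s+1}=\begin{cases}
\lambda h_s&\mbox{if }p_{s+1}=q_s,\\
\lambda(\lambda-a_{q_s})h_s&\mbox{if }p_{s+1}=q_s-1,
\end{cases}
\]
and set
\begin{equation}
r_{p_s}=h_s,\qquad r_{q_s}=\lambda h_s,\qquad
r_i=(\lambda-a_i)^{-\kappa_i}\quad(i\mbox{ free}).
\label{basis}
\end{equation}
Here $\kappa_i$ is the number of free indices $j\le i$ with $a_j=a_i$.

\begin{thm}\label{toda}
For an indecomposable orbit $\O\subset\H$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] the Moser map is injective on a nonempty Zariski open subset of $\O$;
\item[\rm(ii)] $\dim\O=2n-2$;
\item[\rm(iii)] $\O$ contains a matrix (\ref{normal}).
\end{itemize}
The matrix in {\rm(iii)} is unique. On such an orbit the Moser map is injective
on all of $\O'$. Its image and its inverse are given by Theorem \ref{main} with
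the functions (\ref{basis}).
\end{thm}

\begin{pf}
By Theorem \ref{main} and Proposition \ref{sigma}(ii), each of (i) and (ii) says
that $\Sigma_\O$ is a point. By Proposition \ref{sigma}(i), Lemma \ref{bez} and
Proposition \ref{moves}, such orbits correspond bijectively to the pairs
$(R,\tau)$ in which $R$ is built by the moves (A), (B), (C).

Label the step from $\R_{i-1}$ to $\R_i$ by $i\in\{2,\ldots,n-1\}$. Record a move
(A) as a free index $i$ with $a_i=a$, a move (B) as $i=p_{s+1}=q_s$, and a move
(C) as $(i,i+1)=(p_{s+1},q_s)$. Sequences of types of moves then correspond
bijectively to patterns. Just before the $s$th move of type (B) or (C), the
polynomial part is $\Pi_d$ with $d=\deg h_s$. In a move (C), the adjoined
polynomial equals $\lambda(\lambda-a_{q_s})h_s$, up to a scalar factor and modulo
$\Pi_d$, for exactly one value of $a_{q_s}$. So the flags in question correspond
bijectively to patterns together with $a_1,\ldots,a_{n-1}$, and (\ref{basis}) is
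a rational basis. The corresponding frame is $\chi r$, where
\[
\chi=\prod_{i\ \mathrm{free}}(\lambda-a_i).
\]
The number $a_n$ is fixed by $\sum a_i=\tau$.

By (\ref{basis}), $\lambda r_{p_s}=r_{q_s}$, while
$\lambda r_i\equiv a_ir_i\pmod{\R_{i-1}}$ for every other $i<n$. Comparing with
(\ref{eigen}), we see that a matrix with the frame $\chi r$ and the trace $\tau$
has the same upper triangular part as (\ref{normal}). Thus the orbit that
corresponds to $(R,\tau)$ is the orbit of (\ref{normal}).
\end{pf}

The number $N_n$ of patterns satisfies $N_n=2N_{n-1}+N_{n-2}$, with $N_2=1$ and
$N_3=2$ (cf.\ the families in \cite{gw}). The elementary orbits of \cite{fg} use
only the $2^{n-2}$ patterns with $p_{s+1}=q_s$ for all $s$, and their poles all
coincide. For these patterns nondegeneracy has a simple meaning.

\begin{cor}\label{whole}
Let $p_{s+1}=q_s$ for all $s<k$. Then $X\in\O$ is nondegenerate if and only if
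no $a_i$ with free $i$ is an eigenvalue of $X$. In particular, if all these
$a_i$ vanish, every invertible element of $\O$ is restored from its moments.
\end{cor}

\begin{pf}
Conjugation by $\B_-$ only rescales $y_1$, so we may take $X=X_0+\xi$ with $X_0$
as in (\ref{normal}). The polynomial $y_1$ is a scalar multiple of $\chi$ for
generic $\xi$, and hence for all $\xi$. It remains to see that $y_1\ne0$. The
only nonzero entries of $X$ above the diagonal are $x_{p_sq_s}=1$. A nonzero
product $x_{1j_1}x_{j_1j_2}\cdots x_{j_{k-1}n}$ must contain all $k$ of them.
Hence $(X^k)_{1n}=1$, and the $(1,n)$ entry of the resolvent is nonzero.
\end{pf}

This removes the assumption, made in \cite{fg}, that $X$ factors into
bi-diagonal matrices.

\medskip
\noindent{\bf Example.} The first pattern with a move (C) is $(1,3),(2,4)$, for
$n=4$. Here $r=(1,\ \lambda^2-a_3\lambda,\ \lambda,\ \lambda^3-a_3\lambda^2)$. A
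function $m\in\W_\tau$ comes from $\O'$ if and only if
\[
s_3-s_1s_2\ne a_3(s_2-s_1^2)\qquad\mbox{and}\qquad\det(s_{a+b})_{a,b=0}^2\ne0 .
\]
The condition $s_2\ne s_1^2$ of the tri-diagonal problem is not needed.

\section{Symmetric Case}

Let $X_0$ be real, and let $\O^{sym}$ be the set of real symmetric matrices in
$\hO$. This is a co-adjoint orbit of the real group $\B_-(\mathbb R)$ in its
symmetric realization. Indeed, for real $X$ the condition $gX_0-Xg\in\n_-$ is a
real linear system for $g\in\b_-$. If it has an invertible complex solution, it
has an invertible real one.

We take $\tilde R=R$ and a real basis $\tilde r=r$ in (\ref{det}). The
conditions on determinants now reduce to positivity of the residues of $m$.

\begin{thm}\label{sym}
Let the orbit be indecomposable. Its nondegenerate elements form a dense open
subset of $\O^{sym}$. Up to conjugation by $\diag(\pm1,\ldots,\pm1)$, they
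correspond bijectively to the pairs $(m,R)$, where $R$ is a real flag in
$\Sigma_\O$ and
\[
m=\sum_{l=1}^n\frac{\rho_l}{\lambda-\lambda_l},\qquad
\rho_l>0,\quad\sum\rho_l=1,\quad\sum\lambda_l=\tau,
\]
with distinct real $\lambda_l$ that are not poles of $R$. The inverse map is
$x_{ij}=\sum_l\rho_l\lambda_l\,\varphi_i(\lambda_l)\varphi_j(\lambda_l)$, where
\begin{equation}
\varphi_i=\bigl(\Delta^{(0)}_{i-1}\Delta^{(0)}_i\bigr)^{-1/2}
\det\begin{bmatrix}
L(r_1r_1)&\cdots&L(r_1r_{i-1})&r_1\\
\vdots&&\vdots&\vdots\\
L(r_ir_1)&\cdots&L(r_ir_{i-1})&r_i
\end{bmatrix}.
\label{phi}
\end{equation}
If $\dim\O=2n-2$, the flag is fixed and the $r_i$ are given by (\ref{basis}).
\end{thm}

\begin{pf}
Let $X\in\O^{sym}$ be nondegenerate. By Proposition \ref{two} its Weyl function
has degree $n$, so by the spectral theorem it has the stated form. Lemma
\ref{flag} gives $M^{(l)}=\gamma X^l\gamma^T$ with $\gamma\in\B_-(\mathbb R)$.
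The equation with $l=0$ determines $\gamma$ up to the signs of its columns. This
proves injectivity.

Conversely, let $(m,R)$ be as stated. The $r_i$ form a basis of $A$, so
$M^{(0)}$ is positive definite and $(m,R,R)$ is admissible. Let
$M^{(0)}=\gamma\gamma^T$ be the Cholesky factorization. The matrix
$X=\gamma^{-1}M^{(1)}(\gamma^{-1})^T$ is real, symmetric and diagonally conjugate
to (\ref{X}). So it is nondegenerate and has the data $(m,R)$. It lies in
$\O^{sym}$ by Proposition \ref{sigma}(i). The entries of $\gamma^{-1}r$ are the
Gram--Schmidt orthonormalization of the $r_i$, which is (\ref{phi}).

Finally, $\xi$ in Lemma \ref{cyclic} can be taken real. So $\Sigma_\O$ contains a
real flag, and $\O^{sym}$ contains a nondegenerate element. The resultant of
$y_1$ and $P$ therefore pulls back, under the orbit map, to a nonzero rational
function on $\B_-(\mathbb R)$. Its zero set is nowhere dense, which proves
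density.
\end{pf}

\section{Conclusion}

The inverse problem has the same form on all indecomposable orbits. The Weyl
function carries the whole Toda dynamics, and the orbit enters only through its
trace and the variety $\Sigma_\O$ of constants of motion.

Lemmas \ref{frames} and \ref{flag} and Propositions \ref{sigma}(i) and \ref{two}
use only linear algebra. Hence the bijection in Theorem \ref{main} and formulas
(\ref{ff}) hold over any field, with $\Sigma_\O$ defined by (\ref{Sigma}) over
that field. This gives a criterion for solvability in nondegenerate matrices
over a finite field, a question raised in \cite{fg}. Over a finite field we do
not claim that $\O'$ is always nonempty.

Two problems remain. Degenerate elements, which form a proper closed subset of
each orbit, are not covered by our formulas. Also, although $\Sigma_\O$ is the
image of the explicit map (\ref{Sigma}), our proof of its rationality does not
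give closed formulas for coordinates on it. Such formulas would make the
birational maps of Corollary \ref{flows} explicit for orbits of dimension
greater than $2n-2$.

\end{document}
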